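\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\title[H\'enon type equations with exponential nonlinearity]{A short proof of the Liouville theorem for H\'enon type equations with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Huang, Ye and Zhou showed that no weak solution of $\Delta u+|x|^\alpha e^u=0$ in $\R^N$ is stable at infinity when $3\leq N<10+4\alpha$. We give a one-page proof, which uses only radial test functions, a first order linear differential inequality and Jensen's inequality. The same argument applies to $\Delta^2u=|x|^\alpha e^u$ without any symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the optimal Liouville theorem for
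\begin{equation}\label{E2}
\Delta u+|x|^\alpha e^u=0\quad\mbox{in }\R^N,
\end{equation}
where $N\geq3$ and $\alpha>-2$. As a by-product, we obtain a result for
\begin{equation}\label{E4}
\Delta^2u=|x|^\alpha e^u\quad\mbox{in }\R^N.
\end{equation}

Consider first \eqref{E2}. A \emph{solution} is a function $u\in H^1_{loc}(\R^N)$ with $|x|^\alpha e^u\in L^1_{loc}(\R^N)$ which satisfies the equation weakly. It need not be radial or locally bounded. It is \emph{stable} on an open set $\Omega$ if
\begin{equation}\label{S}
\int_\Omega|x|^\alpha e^u\varphi^2\,dx\leq\int_\Omega|\nabla\varphi|^2\,dx,\quad\forall\;\varphi\in C^1_0(\Omega),
\end{equation}
and \emph{stable at infinity} if this holds on the complement of some compact set. Solutions of finite Morse index have the latter property.

\medskip
For $\alpha=0$ and $3\leq N\leq9$, classical stable solutions were ruled out by Farina \cite{Fa}, and classical stable at infinity solutions by Dancer \& Farina \cite{DF}. For weak solutions and general $\alpha$, Wang \& Ye \cite{WY} excluded stability when $N<10+4\alpha$, and stability at infinity when $N<10+4\min(\alpha,0)$. The remaining case, $\alpha>0$ and $10\leq N<10+4\alpha$, is the main theorem of Guo, Huang, Ye \& Zhou \cite[Theorem 1.1]{GHYZ}. Their argument covers the whole range below, and so does ours.

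\begin{thm}\label{T1}
Let $\alpha>-2$ and $3\leq N<10+4\alpha$. Then no solution of \eqref{E2} is stable at infinity.
\end{thm}

The range is optimal: for $N\geq10+4\alpha$, Hardy's inequality shows that the solution
\[
U(x)=-(2+\alpha)\ln|x|+\ln[(2+\alpha)(N-2)]
\]
is stable on $\R^N$.

\medskip
The proofs in \cite{Fa,DF,WY,GHYZ} all rest on integral estimates for $e^{(2\gamma+1)u}$, $0<\gamma<2$. These come from test functions of the form $e^{\gamma u}\psi^m$, an idea going back to Crandall \& Rabinowitz \cite{CR}, and they require a truncation when $u$ is only a weak solution. To treat stability at infinity, one then shows that $|x|^{2+\alpha}e^u$ is small at infinity in a suitable sense. This is done by a Harnack type inequality in \cite{DF,WY}, and by a critical choice of $\gamma$ followed by rescaling and compactness in \cite{GHYZ}.

We need neither the integral estimates nor the smallness. The key point is that the potential in \eqref{S} is exactly $-\Delta u$. Testing \eqref{S} with a cut-off of $|x|^{-(N-2)/2}$ therefore bounds the spherical mean of $u$ from below:
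\begin{equation}\label{key}
\overline u(r)\geq-\frac{N-2}{4}\ln r-C\quad\mbox{for large }r.
\end{equation}
If $\frac{N-2}{4}<2+\alpha$, that is $N<10+4\alpha$, Jensen's inequality makes the potential too large for the very same test function.

The ingredients are known. The test function is the classical one showing that Hardy's constant is optimal, and it detects the instability of $U$; see for instance \cite{BV}. Reaching a contradiction from a lower bound on $\overline u$ and Jensen's inequality is the last step of \cite{DF,WY}, used again in \cite{GHYZ}. A logarithmic lower bound with an unspecified coefficient is derived from ordinary cut-offs by Fazly, Hu \& Yang \cite[Section 2]{FHY}, as a preliminary to their blow-down analysis of the fractional equation. What we add, and have not found in the literature, is that Hardy's test function gives the sharp coefficient in \eqref{key} for an arbitrary solution, and that this is already the whole proof.

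\medskip
We turn to \eqref{E4}. Here solutions are continuous functions satisfying the equation in $\mathcal D'(\R^N)$, and stability is defined by \eqref{S} with $|\Delta\varphi|^2$ in place of $|\nabla\varphi|^2$ and $\varphi\in C_0^2(\Omega)$.

\begin{thm}\label{T2}
Let $\alpha>-2$, $N\geq5$ and $N^2(N-4)<32(4+\alpha)(N-2)$. If a solution $u$ of \eqref{E4} is stable at infinity, then $\overline u(r)\leq-cr^2$ for some $c>0$ and all large $r$.
\end{thm}

In particular, a solution with $\Delta\overline u(r)\to0$ as $r\to\infty$ is not stable at infinity, since then $\overline u=o(r^2)$. For $\alpha=0$, where the range is $5\leq N\leq12$, this is the Liouville theorem of Dupaigne, Ghergu, Goubet \& Warnault \cite{DGGW}, who prove it by a bootstrap argument. For radial solutions, it is the instability of the separatrix in \cite[Theorem 1.4(ii)]{GHYZ}. The other results of \cite{GHYZ} on radial solutions of \eqref{E4} are not considered here.

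\medskip
In what follows, $\overline f(r)$ is the mean of $f$ over the sphere $\{|x|=r\}$. The letters $C$ and $c$ stand for positive constants, which may depend on $u$ but not on $t$ or $T$. We prove Theorem \ref{T1} in section 2 and Theorem \ref{T2} in section 3.

\section{Nonexistence of stable at infinity solutions to \eqref{E2}}

Suppose that $u$ is a solution which is stable at infinity. Replacing $u$ by the solution $u(\lambda x)+(2+\alpha)\ln\lambda$ with $\lambda$ large, we may assume that it is stable on $\{|x|>e^{-1}\}$. Put $k=N-2>0$ and
\[
w(t)=\overline u(e^t),\qquad h(t)=e^{(2+\alpha)t}\,\overline{e^u}(e^t),\qquad H(t)=\int_0^th(s)\,ds.
\]
By Fubini's theorem, $w$ and $h$ are locally integrable. In the coordinates $x=e^t\theta$, $\theta\in\mathbb S^{N-1}$, we have $dx=|x|^N\,dt\,d\theta$.

\medskip\noindent
{\it Step 1: Stability bounds $H$ from above.}
For $\eta\in C_0^\infty(-1,\infty)$, the choice $\varphi=|x|^{-k/2}\eta(\ln|x|)$ in \eqref{S} gives
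\[
\int h\,\eta^2\,dt\leq\int\Big(\eta'-\frac k2\eta\Big)^2dt.
\]
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[0,\infty)$, and take $\eta(t)=\chi(t)\chi(T-t)$ with $T\geq0$. Then $\eta=1$ on $[0,T]$, and the contribution of the two transition intervals to the right-hand side does not depend on $T$. Hence
\begin{equation}\label{up}
H(T)\leq\frac{k^2}{4}T+C,\quad\forall\;T\geq0.
\end{equation}

\medskip\noindent
{\it Step 2: The equation bounds $w$ from below.}
For $\zeta\in C_0^\infty(-1,\infty)$, the function $\psi=|x|^{-k}\zeta(\ln|x|)$ satisfies $\Delta\psi=|x|^{-N}(\zeta''-k\zeta')(\ln|x|)$. Testing \eqref{E2} with $\psi$, we get
\[
w''+kw'=-h\quad\mbox{in }\mathcal D'(-1,\infty).
\]
So $w'+kw+H$ is constant. In particular $w$ is $C^1$, after modification on a null set. By \eqref{up}, the function $y=w+\frac k4t$ satisfies
\[
y'+ky=(w'+kw+H)+\frac k4+\Big(\frac{k^2}{4}t-H\Big)\geq-C,\quad\forall\;t\geq0.
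\]
Thus $e^{kt}(y+C/k)$ is nondecreasing, and $y$ is bounded from below on $[0,\infty)$. This is \eqref{key}.

\medskip\noindent
{\it Step 3: Conclusion.}
By Jensen's inequality, for a.e.\ $t\geq0$,
\[
h(t)\geq e^{(2+\alpha)t+w(t)}=e^{y(t)}e^{(2+\alpha-\frac k4)t}\geq c\,e^{\frac{10+4\alpha-N}{4}t}.
\]
As $N<10+4\alpha$, the function $H$ grows at least exponentially, which contradicts \eqref{up}. Theorem \ref{T1} is proved.\qed

\begin{rem}
The equation was used only in the sense of distributions and only outside a ball, and $\nabla u\in L^2_{loc}$ was not needed. So for $3\leq N<10+4\alpha$, the equation has no stable distributional solution with $u,\,e^u\in L^1_{loc}$ on any exterior domain.
\end{rem}

\section{Decay of stable at infinity solutions to \eqref{E4}}

We prove Theorem \ref{T2} along the same lines. After the scaling $u(\lambda x)+(4+\alpha)\ln\lambda$, we may assume that $u$ is stable on $\{|x|>e^{-1}\}$. Define $w$, $h$ and $H$ as in section 2, with $4+\alpha$ in place of $2+\alpha$. With the same $\eta$ as in Step 1, the function $\varphi=|x|^{(4-N)/2}\eta(\ln|x|)$ satisfies
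\[
\Delta\varphi=|x|^{-N/2}\Big(\eta''+2\eta'-\frac{N(N-4)}{4}\eta\Big)(\ln|x|).
\]
Stability therefore gives
\begin{equation}\label{up4}
H(T)\leq\Lambda T+C,\quad\forall\;T\geq0,\qquad\mbox{where }\Lambda=\frac{N^2(N-4)^2}{16}.
\end{equation}

Write $D=d/dt$ and $Q=(D+N-2)(D+N-4)$. Testing \eqref{E4} with radial functions yields $D(D-2)Qw=h$. Since $h$ is continuous, $w$ is $C^4$, and \eqref{up4} implies $(D-2)Qw\leq\Lambda t+C$ for $t\geq0$. Set
\[
y=w+\kappa t+M,\qquad\kappa=\frac{\Lambda}{2(N-2)(N-4)}=\frac{N^2(N-4)}{32(N-2)}.
\]
If the constant $M>0$ is large, then $(D-2)Qy\leq0$ on $[0,\infty)$, so $e^{-2t}Qy$ is nonincreasing there.

As in Step 2, a function satisfying $f'+af\geq-C$ on $[t_0,\infty)$, with $a>0$, is bounded from below there. Applying this twice, with $a=N-2$ and $a=N-4$, we see that
\begin{equation}\label{Q}
Qf\geq0\mbox{ on }[t_0,\infty)\quad\Longrightarrow\quad\inf_{[t_0,\infty)}f>-\infty.
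\end{equation}

If $Qy\geq0$ on $[0,\infty)$, then \eqref{Q} and Jensen's inequality give $h(t)\geq c\,e^{(4+\alpha-\kappa)t}$ for $t\geq0$. This contradicts \eqref{up4}, because $\kappa<4+\alpha$ by assumption.

Hence $Qy(t_0)<0$ for some $t_0\geq0$. By monotonicity, there is $b>0$ such that
\[
Qy\leq-bN(N-2)e^{2t}=-Q(be^{2t})\quad\mbox{on }[t_0,\infty).
\]
Now \eqref{Q} with $f=-y-be^{2t}$ gives $w\leq y\leq C-be^{2t}$ for $t\geq t_0$. In other words, $\overline u(r)\leq C-br^2$ for large $r$, and Theorem \ref{T2} follows.\qed

\end{document}
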